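\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]

\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Lg}{{\mathcal L}_g}
\newcommand{\Dg}{\overrightarrow{\Delta}_g}

\begin{document}

\title[Stability of the Einstein-Lichnerowicz system]
{A short proof of the stability of the Einstein-Lichnerowicz constraints system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Druet and Premoselli proved that the Einstein-Lichnerowicz constraints system on the round $3$-sphere is stable under perturbations of the physics data. We give a short proof of their theorem, which uses no blow-up analysis. One linear estimate removes the coupling, and a comparison with Kelvin transforms bounds the conformal factor. The proof works on every closed $3$-manifold.
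\end{abstract}

\maketitle

\section{Introduction}

Initial data for the Einstein equations with a scalar field cannot be chosen freely. They admit a space-time development exactly when they satisfy the constraint equations, see Choquet-Bruhat \cite{ChoBru} and Choquet-Bruhat and Geroch \cite{ChoGe}. The conformal method, which goes back to Lichnerowicz \cite{Lich}, produces such data from the solutions of a determined elliptic system. Let $(M,g)$ be a smooth, closed, connected Riemannian $3$-manifold. One prescribes a potential $V\in C^1(\RR)$ and physics data $F=(\tau,\psi,\pi,U)$, where $\tau,\psi,\pi$ are smooth functions and $U$ is a smooth symmetric $(2,0)$-tensor with zero trace and divergence. One then looks for a function $\varphi>0$ and a $1$-form $W$, both of class $C^2$, such that
\begin{equation}\label{cc}\tag{$C_{F,V}$}
\left\{
\begin{aligned}
&\Delta_g\varphi+\mathcal R_\psi\varphi=\mathcal B_{\tau,\psi,V}\,\varphi^5+\frac{|U+\Lg W|_g^2+\pi^2}{8\varphi^7},\\
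&\Dg W=-\frac23\varphi^6\nabla\tau-\pi\nabla\psi .
\end{aligned}
\right.
\end{equation}
The operators are $\Delta_g=-\mathrm{div}_g\nabla$ and
\[
\Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\frac23(\mathrm{div}_gW)g_{ij},\qquad \Dg W=-\mathrm{div}_g(\Lg W).
\]
With $R(g)$ the scalar curvature, the coefficients are
\[
\mathcal R_\psi=\frac18\left(R(g)-|\nabla\psi|_g^2\right),\qquad
\mathcal B_{\tau,\psi,V}=\frac18\left(2V(\psi)-\frac23\tau^2\right).
\]
Adding a conformal Killing form, that is an element of $\ker\Lg$, to $W$ does not affect the system, so compactness can only hold modulo these forms. As in \cite[Section 2]{DruPre}, \emph{we always take $W$ to be $L^2$-orthogonal to $\ker\Lg$.}

\medskip We are concerned with the focusing case $\mathcal B_{\tau,\psi,V}>0$. Solutions were constructed in this case by Hebey-Pacard-Pollack \cite{HePaPo} for constant $\tau$, and by Premoselli \cite{Pre1} for the coupled system. Stability was proved by Druet-Hebey \cite{DruHeb} for the decoupled equation, and by Druet-Premoselli \cite{DruPre} for the coupled system on the round $3$-sphere. Premoselli \cite{Pre2} extended the latter result to locally conformally flat manifolds, including higher dimensional ones. Stability can fail when $\mathcal B_{\tau,\psi,V}$ changes sign, see Castillon and Nguyen-The \cite{CasNgu}. We prove the theorem of Druet and Premoselli in the following form.

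\begin{thm}\label{Th1}
Let $(M,g)$ be a closed connected Riemannian $3$-manifold. Let $F_0=(\tau,\psi,\pi,U)$ and $V_0\in C^1(\RR)$ satisfy $\mathcal B_{\tau,\psi,V_0}>0$ in $M$ and $\pi\not\equiv0$. Let $F_\alpha=(\tau_\alpha,\psi_\alpha,\pi_\alpha,U_\alpha)$ and $V_\alpha\in C^1(\RR)$ satisfy
\[
\|\tau_\alpha-\tau\|_{C^1}+\|\psi_\alpha-\psi\|_{C^1}+\|\pi_\alpha-\pi\|_{C^0}+\|U_\alpha-U\|_{C^0}+\|V_\alpha-V_0\|_{C^1(\RR)}\to0
\]
as $\alpha\to+\infty$, and let $(\varphi_\alpha,W_\alpha)$ solve $(C_{F_\alpha,V_\alpha})$. Then a subsequence of $(\varphi_\alpha,W_\alpha)$ converges to a solution of $(C_{F_0,V_0})$ in $C^{1,\theta}(M)$ for every $0<\theta<1$.
\end{thm}

Theorem 1 of \cite{DruPre} is the case of the round sphere, under the further assumptions that $\tau_\alpha\to\tau$ in $C^2$ and that $\Delta_g+\mathcal R_\psi$ is coercive. We do not know of an earlier proof of Theorem \ref{Th1} for metrics which are not locally conformally flat.

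\medskip The proofs in \cite{DruPre,Pre2} select a family of concentration points, obtain sharp asymptotics for both unknowns near each of them, and study how these points interact. They use the classification theorem of Caffarelli-Gidas-Spruck \cite{CaGiSp}, a Poho\v{z}aev identity, a Harnack inequality designed for the equation, and Neumann Green forms for $\Dg$ on small balls. The last tool is the reason why conformal flatness is assumed in \cite{Pre2}. None of this is needed here. We work with a single solution near a single maximum point, and we quote only classical results on linear equations.

\medskip In section \ref{secpde} we reduce Theorem \ref{Th1} to an a priori estimate and describe the method and its sources. Section \ref{secnot} fixes notations. The estimate is proved in section \ref{secproof}, except for one claim, which is the subject of section \ref{secms}. The linear results that we quote are stated in section \ref{secstd}.

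\section{A PDE result}\label{secpde}

As in \cite{DruPre}, the particular form of the coefficients plays no role. Consider on $(M,g)$ the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\Delta_gu+hu=fu^5+\frac{a}{u^7},\qquad a=|U+\Lg W|_g^2+b,\\
&\Dg W=u^6X+Y,
\end{aligned}
\right.
\end{equation}
where the functions $h,f,b$, the $1$-forms $X,Y$ and the $(2,0)$-tensor $U$ are of class $C^1$. Suppose that, for some $\Lambda\ge1$,
\begin{equation}\label{hyp}
\begin{gathered}
|h|,\ |\nabla f|_g,\ |U|_g,\ |X|_g,\ |Y|_g\le\Lambda,\qquad \Lambda^{-1}\le f\le\Lambda,\\
0\le b\le\Lambda,\qquad\int_Mb\,dv_g\ge\Lambda^{-1}.
\end{gathered}
\end{equation}

\begin{thm}\label{Th2}
Let $0<\theta<1$. There is $C>0$, depending only on $(M,g)$, $\Lambda$ and $\theta$, such that, if \eqref{hyp} holds, every $C^2$ solution $(u,W)$ of \eqref{sys} with $u>0$ and $W$ orthogonal to $\ker\Lg$ satisfies
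\[
u\ge C^{-1}\qquad\hbox{and}\qquad\|u\|_{C^{1,\theta}}+\|W\|_{C^{1,\theta}}\le C .
\]
\end{thm}

Take a sequence of solutions whose coefficients converge uniformly and satisfy \eqref{hyp} with the same $\Lambda$. By Theorem \ref{Th2}, Ascoli's theorem and interpolation, a subsequence converges in every $C^{1,\theta}$, and the limit of the functions $u$ is positive. The right-hand sides of \eqref{sys} then converge uniformly, so the limit is a weak solution of the limiting system. This contains Theorem 2 of \cite{DruPre}.

It also gives Theorem \ref{Th1}. Indeed, $(\varphi_\alpha,W_\alpha/\sqrt8)$ solves \eqref{sys} with the tensor $U_\alpha/\sqrt8$ and with
\[
h=\mathcal R_{\psi_\alpha},\quad f=\mathcal B_{\tau_\alpha,\psi_\alpha,V_\alpha},\quad b=\frac{\pi_\alpha^2}8,\quad X=-\frac{2\nabla\tau_\alpha}{3\sqrt8},\quad Y=-\frac{\pi_\alpha\nabla\psi_\alpha}{\sqrt8}.
\]
These coefficients converge uniformly, and for large $\alpha$ they satisfy \eqref{hyp} with a fixed $\Lambda$. The limiting right-hand sides are H\"older continuous, so the limit is of class $C^2$.

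\medskip The proof of Theorem \ref{Th2} has two parts. Let $m=\max_Mu$. The usual bound $|\Lg W|_g\le Cm^6$, familiar from Isenberg-Moncrief \cite{IseMon}, allows $au^{-7}$ to be as large as $fu^5$ at the maximum of $u$. But since $f>0$, the function $u$ is bounded in $L^5$, and this improves the bound to $Cm^5$. The term $au^{-7}$ is therefore a small perturbation near the maximum. Elsewhere we only know that it is nonnegative.

The second part rests on the observation that this is all the method of moving spheres needs. To compare a function with its Kelvin transform, one uses an upper bound for its Laplacian inside the sphere, and only a lower bound outside. The errors in the comparison are $O(1/m)$, and the positive lower bound on $u$ absorbs them. It follows that $u$ stays above $m/2$ on a ball which is too large to be compatible with the equation.

\medskip This second part adapts the known proofs of Schoen's $\sup\times\inf$ inequality. Correcting a reflected solution by an auxiliary function is an idea of Chen-Lin \cite{ChenLin}. The version with spheres, and its use in normal coordinates, are due to Li-Zhang \cite{LiZhang1,LiZhang2}. For variable coefficients in dimension three, see Bahoura \cite{Bah} and Du-Ma \cite{DuMa}, where a radial correction close to ours appears. We avoid the classification of entire solutions by centering the spheres away from the maximum. This is a quantitative form of the fact, used in Li-Zhu \cite{LiZhu} and in \cite{LiZhang1}, that a function lying above all its Kelvin transforms is constant. We move the spheres by following a first eigenvalue, in the spirit of Berestycki-Nirenberg-Varadhan \cite{BNV} and of Pacella's treatment of convex nonlinearities \cite{Pac}. Finally, the lower bound on $u$ is obtained as in \cite[Claim 4.1]{DruPre}, and it is already what excludes concentration in \cite{DruHeb,DruPre}.

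\section{Notations}\label{secnot}

We write $d_g$ for the distance, $B_x(t)$ for the open geodesic ball of center $x$ and radius $t$, and $r_0=\min(1,i_g/2)$, where $i_g$ is the injectivity radius. Unless otherwise stated, $C$ is a positive constant which depends only on $(M,g)$ and $\Lambda$ and may change from line to line. We set
\[
P=\Delta_g+\Lambda .
\]
In normal coordinates centered at a point $p$, we let $r=|x|$ and we denote by $\Delta_\xi=-\sum_i\partial_i^2$ the Euclidean Laplacian. Since $g_{ij}=\delta_{ij}+O(r^2)$ and $\partial g_{ij}=O(r)$, uniformly in $p$, every $C^2$ function $\phi$ satisfies
\begin{equation}\label{normal}
|P\phi-\Delta_\xi\phi|\le C\left(|\phi|+r|\partial\phi|+r^2|\partial^2\phi|\right)\qquad\hbox{for }r\le r_0 .
\end{equation}

\section{Proof of Theorem \ref{Th2}}\label{secproof}

Fix a solution $(u,W)$ and a maximum point $x_0$ of $u$, and set
\[
m=u(x_0)=\max_Mu,\qquad\mu=m^{-2}.
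\]
The first equation of \eqref{sys} reads
\begin{equation}\label{eqq}
Pu=fu^5+q,\qquad\hbox{where }q=(\Lambda-h)u+au^{-7}\ge bu^{-7}\ge0 .
\end{equation}
By Proposition \ref{propgreen}, it follows that for all $x\in M$,
\begin{equation}\label{green}
u(x)\ge\frac1C\int_M\frac{u(y)^5+b(y)u(y)^{-7}}{d_g(x,y)}\,dv_g(y).
\end{equation}

\begin{claim}\label{claim1}
There is $\eps_0>0$, depending only on $(M,g)$ and $\Lambda$, such that $u\ge\eps_0$. Moreover, $\int_Mu^5\,dv_g\le C$.
\end{claim}

\begin{proof}
At each point either $u\ge1$ or $u^{-7}\ge1$. Hence $u^5+bu^{-7}\ge\min(1,b)\ge b/\Lambda$, and the lower bound follows from \eqref{green} and \eqref{hyp}. At a minimum point of $u$, \eqref{green} gives
\[
\int_Mu^5\,dv_g\le C\min_Mu\le C\left(\int_Mu^5\,dv_g\right)^{1/5},
\]
which proves the second assertion.
\end{proof}

The next claim is the only use of the second equation in the proof that $m$ is bounded.

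\begin{claim}\label{claim2}
We have $a\le Cm^{10}$ in $M$.
\end{claim}

\begin{proof}
By Claim \ref{claim1}, $\int_Mu^{30}\,dv_g\le Cm^{25}$ and $m\ge\eps_0$. The embedding $W^{2,5}\subset C^1$ and Proposition \ref{proplame} give
\[
\|\Lg W\|_{C^0}\le C\|u^6X+Y\|_{L^5}\le Cm^5 .\qedhere
\]
\end{proof}

\begin{claim}\label{claim3}
If $\mu\le r_0$, then $u\ge m/(CR)$ in $B_{x_0}(R\mu)$ for every $R\ge1$.
\end{claim}

\begin{proof}
By Claim \ref{claim2}, and since $m\ge1$,
\[
\Delta_g(u^8)\le8u^7\Delta_gu=8\left(fu^{12}-hu^8+a\right)\le Cm^{12}.
\]
Apply the mean value inequality \eqref{mean} to $u^8$ in $B_{x_0}(\delta\mu)$, where $0<\delta\le1$. Since $u^8\le m^3u^5$ and $\mu=m^{-2}$, we get
\[
m^8\le C\delta^{-3}m^9\int_{B_{x_0}(\mu)}u^5\,dv_g+C\delta^2m^8 .
\]
Fixing $\delta$ with $C\delta^2\le\frac12$, we obtain $\int_{B_{x_0}(\mu)}u^5\,dv_g\ge1/(Cm)$. If $x\in B_{x_0}(R\mu)$ and $y\in B_{x_0}(\mu)$, then $d_g(x,y)\le2Rm^{-2}$, so the claim follows from \eqref{green}.
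\end{proof}

The main step is to remove the factor $1/R$ from this bound.

\begin{claim}\label{claim4}
For every $R\ge1$ there is $m_R>0$, depending only on $(M,g)$, $\Lambda$ and $R$, such that, if $m\ge m_R$, then $R\mu\le r_0$ and $u\ge m/2$ in $B_{x_0}(R\mu)$.
\end{claim}

This claim is proved in section \ref{secms}. Let us deduce Theorem \ref{Th2} from it. If $m\ge m_R$, then \eqref{green} at the point $x_0$ gives
\[
m\ge\frac1C\int_{B_{x_0}(R\mu)}\frac{m^5}{R\mu}\,dv_g\ge\frac{m^5(R\mu)^2}{C_0}=\frac{R^2m}{C_0},
\]
where $C_0$ depends only on $(M,g)$ and $\Lambda$. This is false for $R=1+C_0$. For that value of $R$ we therefore have $\eps_0\le u\le m_R$ in $M$. By Claim \ref{claim2}, both $Pu$ and $\Dg W$ are then bounded. Proposition \ref{proplame} and the embedding $W^{2,s}\subset C^{1,\theta}$, with $s=3/(1-\theta)$, end the proof of Theorem \ref{Th2}.

\section{Moving spheres - Proof of Claim \ref{claim4}}\label{secms}

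We begin with the function which will absorb all the errors.

\begin{claim}\label{claimeta}
There is $0<\rho\le r_0$, depending only on $(M,g)$ and $\Lambda$, with the following property. In normal coordinates at any point, and for any $0<\lambda<\rho$, the function
\[
\eta_\lambda=\left(1-\frac\lambda r\right)^2+r-\lambda
\]
satisfies, in the annulus $A_\lambda=\{\lambda<r<\rho\}$,
\[
0\le\eta_\lambda\le2\qquad\hbox{and}\qquad P\eta_\lambda<-\left(\frac1r+\frac{\lambda^2}{r^4}\right).
\]
\end{claim}

\begin{proof}
Since $\Delta_\xi r^k=-k(k+1)r^{k-2}$, we have $\Delta_\xi\eta_\lambda=-2(r^{-1}+\lambda^2r^{-4})$. For $\lambda\le r\le1$ we have $0\le\eta_\lambda\le2$ and $r|\partial\eta_\lambda|+r^2|\partial^2\eta_\lambda|\le C$. By \eqref{normal}, $P\eta_\lambda\le\Delta_\xi\eta_\lambda+C$, and it is enough to take $\rho=\min(r_0,1/C)$.
\end{proof}

Now fix $R\ge1$ and a point $x_1\ne x_0$ in $B_{x_0}(R\mu)$. We have to show that $u(x_1)\ge m/2$ when $m$ is large. In the rest of this section, the constants and the meaning of ``$m$ large'' depend only on $(M,g)$, $\Lambda$ and $R$. In particular, they do not depend on $x_1$ or on $\lambda$. We take $m$ so large that $6R\mu<\rho$.

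Write $x_1=\exp_{x_0}(\zeta)$ with $|\zeta|<R\mu$, and set $p=\exp_{x_0}(-\zeta)$. We work in normal coordinates centered at $p$. Since $x_0$ is the midpoint of the geodesic from $p$ to $x_1$, in these coordinates
\begin{equation}\label{aligned}
x_1=2x_0,\qquad0<|x_0|<R\mu .
\end{equation}
To use \eqref{normal} we need bounds on second derivatives, whereas $q$ is only controlled in $C^0$. For this reason we first subtract from $u$ the contribution of $q$ near $p$.

\begin{claim}\label{claimv}
For $m$ large, there is $v\in C^2(M)$ such that
\begin{equation}\label{vglobal}
0\le u-v\le\frac Cm,\qquad v\ge\frac{\eps_0}2,\qquad Pv\ge fv^5\qquad\hbox{in }M,
\end{equation}
and such that, for $r\le2R\mu$,
\begin{equation}\label{vlocal}
v+\mu|\partial v|+\mu^2|\partial^2v|\le Cm,\qquad\Delta_\xi v\le f(p)v^5+Cm^3 .
\end{equation}
\end{claim}

\begin{proof}
In $B_p(5R\mu)\subset B_{x_0}(6R\mu)$, Claims \ref{claim2} and \ref{claim3} give
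\[
0\le q\le C\left(m+m^{10}m^{-7}\right)\le Cm^3 .
\]
Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ in $B_p(4R\mu)$ and supported in $B_p(5R\mu)$. Since $q$ is of class $C^1$, Proposition \ref{propgreen} provides $z\in C^2(M)$ with $Pz=\chi q$, and for all $x\in M$,
\[
0\le z(x)\le Cm^3\int_{B_p(5R\mu)}\frac{dv_g(y)}{d_g(x,y)}\le Cm^3\mu^2=\frac Cm .
\]
Set $v=u-z$. Then $Pv=fu^5+(1-\chi)q$, and \eqref{vglobal} follows from Claim \ref{claim1} for $m$ large.

In $B_p(4R\mu)$ we have $\mu^2|Pu|\le Cm$. Thus \eqref{grad}, with $t=\mu$, gives $\mu|\nabla u|_g\le Cm$ in $B_p(3R\mu)$. In this last ball $Pv=fu^5$, so that $\mu^2|Pv|+\mu^3|\nabla Pv|_g\le Cm$. The first estimate in \eqref{vlocal} now follows from \eqref{grad} and \eqref{hess}. Together with \eqref{normal}, it gives $\Delta_\xi v\le fu^5+Cm$ for $r\le2R\mu$. The second estimate follows, since in the same region
\[
|fu^5-f(p)v^5|\le C\mu m^5+Cm^4z\le Cm^3 .\qedhere
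\]
\end{proof}

For $0<\lambda\le2R\mu$, define the Kelvin transform of $v$ on $\overline{A_\lambda}$ by
\[
v_\lambda(x)=\frac\lambda r\,v(x^\lambda),\qquad x^\lambda=\frac{\lambda^2x}{r^2}.
\]
Note that $0<v_\lambda\le m\lambda/r$, and that \eqref{vlocal} holds at $x^\lambda$ because $|x^\lambda|\le\lambda$.

\begin{claim}\label{claimkelvin}
There is $C_1>0$ such that, for $m$ large and $0<\lambda\le2R\mu$,
\[
Pv_\lambda\le fv_\lambda^5+\frac{C_1}m\left(\frac1r+\frac{\lambda^2}{r^4}\right)\qquad\hbox{in }A_\lambda .
\]
\end{claim}

\begin{proof}
In $A_\lambda$ we have $r^k|\partial^kx^\lambda|\le C\lambda\le C\mu$ for $k=1,2$. By the chain rule and \eqref{vlocal},
\[
v_\lambda+r|\partial v_\lambda|+r^2|\partial^2v_\lambda|\le C\frac{m\lambda}r .
\]
Kelvin's identity and \eqref{vlocal} also give
\[
\Delta_\xi v_\lambda(x)=\frac{\lambda^5}{r^5}(\Delta_\xi v)(x^\lambda)\le f(p)v_\lambda(x)^5+C\frac{m^3\lambda^5}{r^5}.
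\]
Using \eqref{normal} and $|f-f(p)|\le\Lambda r$, we obtain
\[
Pv_\lambda-fv_\lambda^5\le C\left(\frac{m\lambda}r+\frac{m^3\lambda^5}{r^5}+\frac{m^5\lambda^5}{r^4}\right)
\le C\left(\frac{m\lambda}r+\left(m^3\lambda^2+m^5\lambda^3\right)\frac{\lambda^2}{r^4}\right).
\]
Since $\lambda\le2Rm^{-2}$, each of $m\lambda$, $m^3\lambda^2$ and $m^5\lambda^3$ is at most $C/m$.
\end{proof}

\begin{claim}\label{claimcomp}
For $m$ large and $0<\lambda\le2R\mu$, we have $v\ge v_\lambda$ in $A_\lambda$.
\end{claim}

\begin{proof}
Set
\[
w_\lambda=v-v_\lambda-\frac{C_1}m\eta_\lambda,\qquad L_\lambda=P-5fv_\lambda^4 .
\]
It is enough to prove that $w_\lambda\ge0$. By \eqref{vglobal}, Claims \ref{claimeta} and \ref{claimkelvin}, and the convexity of $t\mapsto t^5$ on $(0,+\infty)$,
\[
Pw_\lambda>f\left(v^5-v_\lambda^5\right)\ge5fv_\lambda^4(v-v_\lambda)\ge5fv_\lambda^4w_\lambda .
\]
For $r=\lambda$ we have $w_\lambda=0$. For $r=\rho$ we have
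\[
w_\lambda\ge\frac{\eps_0}2-\frac{2R}{\rho m}-\frac{2C_1}m,
\]
which is positive for $m$ large. Hence, for all $0<\lambda\le2R\mu$,
\begin{equation}\label{super}
L_\lambda w_\lambda>0\ \hbox{ in }A_\lambda,\qquad w_\lambda\ge0\ \hbox{ on }\partial A_\lambda .
\end{equation}

Let $\kappa(\lambda)$ be the first Dirichlet eigenvalue of $L_\lambda$ in $A_\lambda$. It is the minimum of
\[
Q_\lambda(\phi)=\int_{A_\lambda}\left(|\nabla\phi|_g^2+\Lambda\phi^2-5fv_\lambda^4\phi^2\right)dv_g
\]
over all $\phi\in H^1_0(A_\lambda)$ with $\|\phi\|_{L^2}=1$. The function $\kappa$ has three properties on the interval $(0,2R\mu]$.

\smallskip i) \emph{It is continuous.} Identify $A_\lambda$ with $(0,1)\times{\mathbb S}^2$ by $(t,\omega)\mapsto((1-t)\lambda+t\rho)\omega$. On this fixed domain, the metric and the function $fv_\lambda^4$ depend continuously on $\lambda$ in the uniform norm.

\smallskip ii) \emph{It is positive for small $\lambda$.} Since $v_\lambda\le m\lambda/r$, we have $\|v_\lambda^4\|_{L^{3/2}(A_\lambda)}\le Cm^4\lambda^2$. H\"older's inequality and the Sobolev inequality on $M$ then give $Q_\lambda(\phi)\ge(1-Cm^4\lambda^2)\|\phi\|_{H^1}^2$.

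\smallskip iii) \emph{It never vanishes.} Let $e\in C^2(\overline{A_\lambda})$ be a first eigenfunction, positive in $A_\lambda$. Its outer normal derivative $\partial_\nu e$ is nonpositive, so Green's identity and \eqref{super} give
\[
\kappa(\lambda)\int_{A_\lambda}e\,w_\lambda\,dv_g=\int_{A_\lambda}e\,L_\lambda w_\lambda\,dv_g-\int_{\partial A_\lambda}w_\lambda\,\partial_\nu e\,d\sigma_g>0 .
\]

\smallskip It follows that $\kappa>0$ on the whole interval. By \eqref{super}, the function $w_\lambda^-=\max(-w_\lambda,0)$ belongs to $H_0^1(A_\lambda)$, and
\[
\kappa(\lambda)\|w_\lambda^-\|_{L^2}^2\le Q_\lambda(w_\lambda^-)=-\int_{A_\lambda}w_\lambda^-L_\lambda w_\lambda\,dv_g\le0 .
\]
Thus $w_\lambda\ge0$.
\end{proof}

To conclude, take $\lambda=\sqrt2\,|x_0|\le2R\mu$. By \eqref{aligned}, we have $x_1\in A_\lambda$, $x_1^\lambda=x_0$ and $\lambda/|x_1|=1/\sqrt2$. Claim \ref{claimcomp} and \eqref{vglobal} give, for $m$ large,
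\[
u(x_1)\ge v(x_1)\ge v_\lambda(x_1)=\frac{v(x_0)}{\sqrt2}\ge\frac1{\sqrt2}\left(m-\frac Cm\right)\ge\frac m2 .
\]
This proves Claim \ref{claim4}, and with it Theorems \ref{Th1} and \ref{Th2}.

\section{Standard elliptic theory}\label{secstd}

We state here the classical results used above. They concern only the fixed linear operators $\Delta_g$, $P$ and $\Dg$, whose coefficients are smooth. For the first one, see Druet-Hebey-Robert \cite[Appendix A]{DHR} or Robert \cite{Rob}.

\begin{prop}\label{propgreen}
For every $k\in C^1(M)$, the equation $P\phi=k$ has a unique solution $\phi\in C^2(M)$. It is given by $\phi(x)=\int_MG(x,y)k(y)\,dv_g(y)$, where the Green function $G$ satisfies $C^{-1}\le d_g(x,y)G(x,y)\le C$ for all $x\ne y$.
\end{prop}

The operator $\Dg$ is elliptic, since its principal symbol at a covector $\zeta\ne0$ is the positive definite map $Z\mapsto|\zeta|^2Z+\frac13\langle\zeta,Z\rangle\zeta$. Its kernel is $\ker\Lg$, because $\int_M\langle\Dg W,W\rangle\,dv_g=\frac12\int_M|\Lg W|_g^2\,dv_g$. The $L^s$ estimates for elliptic operators on closed manifolds, see Besse \cite[Appendix, Theorem 27]{Besse}, therefore take the following form.

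\begin{prop}\label{proplame}
Let $1<s<+\infty$. There is $C_s>0$, depending only on $(M,g)$, $\Lambda$ and $s$, such that
\[
\|\phi\|_{W^{2,s}}\le C_s\|P\phi\|_{L^s}\qquad\hbox{and}\qquad\|W\|_{W^{2,s}}\le C_s\|\Dg W\|_{L^s}
\]
for all functions $\phi$ and all $1$-forms $W$ of class $C^2$, with $W$ orthogonal to $\ker\Lg$.
\end{prop}

The last statement collects the local maximum principle, the interior $W^{2,s}$ estimate and the interior Schauder estimate. These are Theorems 9.20, 9.11 and 6.2 in Gilbarg-Trudinger \cite{GilTru}, applied in normal coordinates after rescaling to the unit ball.

\begin{prop}\label{proplocal}
Let $x\in M$, $0<t\le r_0$ and $\phi\in C^2(M)$. If $\phi\ge0$ and $\Delta_g\phi\le K$ in $B_x(t)$ for some constant $K\ge0$, then
\begin{equation}\label{mean}
\phi(x)\le C\left(t^{-3}\int_{B_x(t)}\phi\,dv_g+t^2K\right).
\end{equation}
For $\phi$ of any sign such that $P\phi$ is of class $C^1$,
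\begin{align}
t|\nabla\phi(x)|_g&\le C\sup_{B_x(t)}\left(|\phi|+t^2|P\phi|\right),\label{grad}\\
t^2|\nabla^2\phi(x)|_g&\le C\sup_{B_x(t)}\left(|\phi|+t^2|P\phi|+t^3|\nabla P\phi|_g\right).\label{hess}
\end{align}
\end{prop}

\end{document}
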